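\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{intro}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qq}{\mathfrak{Q}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\vol}{\operatorname{vol}}

\title{Very well approximable vectors on rational quadrics:\\
an elementary proof of Dru\c{t}u's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Dru\c{t}u's theorem on the
Hausdorff dimension and measure of the sets of very well
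approximable vectors on a rational quadric, for all quadrics and all
approximating functions allowed in that theorem. The tools are
Minkowski's convex body theorem, the size of quadratic Gauss sums
and a nested sequence of cubes.
\end{abstract}

\tableofcontents

\section{Introduction}

The object of this paper is a new proof of the main theorem of
\cite{Dr}, which measures the size of the set of very well
approximable vectors on a rational quadric. By stereographic
projection we pass to the space $\R^d$, in which a rational point
$y$ is given the height $h(y)$, the common denominator of $y$ and of
the value at $y$ of a fixed quadratic form. We show by geometry of
numbers that, for every $Q$, most points of $\R^d$ are within
$O(1/Q)$ of a point of height at most $Q$. The Hausdorff measure is
then obtained directly from this fact. Lie groups and ergodic theory
play no part, and we quote no theorem on ubiquity or mass
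transference.

\subsection{Sets of very well approximable vectors}

Let $\|\cdot\|$ be the max-norm. For $\xi\in\Q^n$ let $\den\xi$ be
the least positive integer $q$ with $q\xi\in\Z^n$. An
\textit{approximating function} is a decreasing function
$\psi:(0,\infty)\to(0,\infty)$ tending to $0$ at infinity.
Monotonicity is always meant in the wide sense. For $M\subset\R^n$
we put
$$
\cS_\psi(M)=\Big\{x\in M\; ;\;
\|x-\xi\|\leq\frac{\psi(\den\xi)}{\den\xi}
\mbox{ for infinitely many }\xi\in\Q^n\Big\}\, .
$$
(Allowing fractions which are not in lowest terms only adds rational
points of $M$ to this set, and changes none of the statements
below.) When $\psi(T)=T^{-\alpha}$ we write $\cS_\alpha(M)$, and we
set $\mathcal{ES}_\alpha(M)=\cS_\alpha(M)\setminus
\bigcup_{\beta>\alpha}\cS_\beta(M)$.

A \textit{dimension function} is a continuous increasing function
$\varphi:(0,\infty)\to(0,\infty)$ tending to $0$ at $0$. It
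\textit{dominates} $r^d$ if $\varphi(r)/r^d$ is decreasing and tends
to $\infty$ as $r\to0$. The Hausdorff measure $\hh^\varphi(E)$ is
the limit, as $\epsilon\to0$, of the infimum of $\sum\varphi(r_i)$
over the countable covers of $E$ by balls of radii
$r_i\leq\epsilon$. For $\varphi(r)=r^s$ it is denoted by $\hh^s$,
and $\hh^0$ is the counting measure.

\subsection{Known results on quadrics}

The Hausdorff measures of $\cS_\psi(\R^n)$ were found by
V.~Jarn\'{\i}k \cite{Ja}. H.~Dickinson and M.M.~Dodson \cite{DD}
computed the dimension of $\cS_\alpha$ for the unit circle and
$\alpha>1$. The quadrics which bound a real hyperbolic space are
covered by the results on Kleinian groups in \cite{HV} and
\cite{BDV}.

General quadrics were treated by C.~Dru\c{t}u \cite{Dr}. Her proof
takes place in a locally symmetric space. It establishes the
equidistribution of translated unipotent orbits, deduces from it a
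count of horoballs and then a local ubiquity property, and ends with
the ubiquity theorem of V.~Beresnevich, D.~Dickinson and S.~Velani
\cite{BDV}.

A second approach is due to D.~Kleinbock and K.~Merrill \cite{KM}
for spheres, and to L.~Fishman, D.~Kleinbock, K.~Merrill and
D.~Simmons \cite{FKMS} in general. In \cite{FKMS} a Khintchine type
theorem is derived from reduction theory and a dynamical
Borel--Cantelli lemma. Hausdorff measures are then reached through
the Mass Transference Principle \cite{BV}.

Parts of the theory have elementary proofs. N.~Moshchevitin
\cite{Mo} deduced a Dirichlet type theorem on ellipsoids from
Cassels' bound for small zeros of quadratic forms. D.~Kleinbock and
N.~de~Saxc\'e \cite{KS} obtained upper bounds for Hausdorff
dimensions from a simplex lemma. A Dirichlet type theorem combined
with \cite{BV} gives the lower bound on the dimension when $\psi$ is
a power. This does not suffice for a general $\psi$, which may be
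large only along a very sparse sequence of scales. One then needs
well distributed rational points at each prescribed scale, and it is
for this step that we supply an elementary argument.

\subsection{The theorem and its proof in outline}

Throughout, $F$ is a non-degenerate rational quadratic form on
$\R^n$ with $n\geq2$, $\qq$ is the quadric $\{F=1\}$, and $d=n-1$.

\begin{intro}[{\cite[Theorem 1.1]{Dr}}]\label{main}
Let $\psi$ be an approximating function with $T\psi(T)\to0$ as
$T\to\infty$.
\begin{itemize}
\item[\textbf{(1)}] If $\qq$ has no rational point then
$\cS_\psi(\qq)$ is empty.
\item[\textbf{(2)}] If $\qq$ has a rational point then
$$
\dim_H\cS_\psi(\qq)=\sigma d\, ,\quad\mbox{where}\quad
\sigma=\limsup_{T\to\infty}\frac{\ln T}{\ln T-\ln\psi(T)}\, .
$$
If in addition
$\limsup_{T\to\infty}T^{1-\sigma}\psi(T)^\sigma>0$, then
$\hh^{\sigma d}(\cS_\psi(\qq))=\infty$. For every $\alpha>1$, the
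sets $\cS_\alpha(\qq)$ and $\mathcal{ES}_\alpha(\qq)$ have dimension
$\frac{d}{1+\alpha}$ and infinite Hausdorff measure in this
dimension.
\end{itemize}
\end{intro}

We also prove the general form of the result,
\cite[Theorem 4.5.7]{Dr}. A quadric with a rational point is called
\textit{split} if $n=3$ and $-\det F$ is a square in $\Q$. An
example is $x_1^2+x_2^2-x_3^2=1$.

\begin{intro}\label{gen}
Let $\psi$ be as in Theorem \ref{main} and suppose that $\qq$ has a
rational point. Let $\varphi$ be a dimension function dominating
$r^d$, and put $a_k=2^{kd}\varphi\big(\psi(2^k)/2^k\big)$.
\begin{itemize}
\item[\textbf{(a)}] If $\sum a_k=\infty$ then
$\hh^\varphi(\cS_\psi(\qq))=\infty$.
\item[\textbf{(b)}] If $\sum a_k<\infty$ and $\qq$ is not split, or
if $\sum ka_k<\infty$, then $\hh^\varphi(\cS_\psi(\qq))=0$.
\end{itemize}
\end{intro}

By monotonicity, the base $2$ can be replaced by any base larger
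than $1$ without affecting convergence. The restriction in (b) comes
from the problem and not from the method. The argument in \cite{Dr}
assumes that a certain lattice is irreducible, which fails for split
quadrics, and for them the condition $\sum a_k<\infty$ is indeed
insufficient (Remark \ref{rsplit}). Theorem \ref{main} holds, and is
proved here, with no exception.

\medskip

\noindent\textit{Outline of the proof.} There are three steps.

First, the number of points of height at most $H$ in a cube is
$O(H^d)$, up to a logarithm in the split case (Lemma \ref{count}).

Second, the descent of Cassels and Davenport attaches to each
$x\in\R^d$ and each $Q$ a rational approximation of height at most
$Q$, apart from a negligible degenerate case. This approximation is
within $O(1/Q)$ of $x$ unless its height is much smaller than $Q$,
and the first step shows that this happens for few $x$
(Proposition \ref{cover}). The use of small zeros follows \cite{Mo}.
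Discarding the approximations of small height is the usual way to
prove ubiquity; see \cite{BS}, \cite{BDV} and
\cite[\S 4.5]{Dr}.

Third, given a cover of finite $\varphi$-mass, we find a
$\psi$-approximable point which it misses
(Proposition \ref{jarnik}). The constants in this construction are
allowed to depend on the cube in which one works. For this reason a
global count is enough in the first step, and equidistribution is
not needed.

\subsection{Organization of the paper}

Section \ref{prel} introduces the height and counts the points of
bounded height. Section \ref{distr} shows that these points are
close to most points of $\R^d$. In Section \ref{dioph} we return to
the quadric and prove Theorems \ref{gen} and \ref{main}.

\section{Preliminaries on heights}\label{prel}

\subsection{Notation and conventions}\label{not}

Balls $B(x,r)$ are closed, of positive radius, and taken in the
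max-norm. Thus $\vol B(x,r)=(2r)^d$ in $\R^d$. We write $f\ll g$ for
$f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implied constants may
depend on the quadratic forms and on the fixed bounded sets under
consideration.

In Sections \ref{prel} and \ref{distr}, $R$ is any non-degenerate
quadratic form on $\R^d$, $d\geq1$, with integer coefficients. We
put
$$
b(y,z)=R(y+z)-R(y)-R(z)=(My)\cdot z\, ,
$$
where $M$ is an invertible matrix with integer entries. We call $R$
\textit{split} if $d=2$ and $R$ has a non-trivial rational zero.

\medskip

\noindent\textit{Convention}: A split form is always taken in the
shape $R(y)=ay_1y_2$ with $a\in\Z$, which can be reached by a
rational change of basis.

\medskip

The \textit{height} of $y\in\Q^d$ is $h(y)=\den\,(y,R(y))$, and
$$
P(H)=\{y\in\Q^d\; ;\; h(y)\leq H\}\, .
$$
The formula $R(y+z)=R(y)+b(y,z)+R(z)$ shows that $h$ is
$\Z^d$-periodic.

\subsection{Counting result}

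\begin{lemma}\label{count}
For $H\geq1$, the number of points of $P(H)$ in a fixed bounded set
is $\ll H^d$ if $R$ is not split, and $\ll H^2\ln(2H)$ if $R$ is
split.
\end{lemma}

\begin{proof}
Suppose first that $R$ has no non-trivial rational zero. If
$y\neq y'$ are in $P(H)$, then
$$
h(y)h(y')R(y-y')=h(y)h(y')\big(R(y)+R(y')-b(y,y')\big)
$$
is a non-zero integer. Hence $\|y-y'\|\gg1/H$, and the bound
follows. (This is a case of the simplex lemma of \cite{KS}.)

In the remaining cases, $d\geq3$ or $R$ is split. By periodicity it
suffices to count in $[0,1)^d$. A point of height $q$ is of the form
$p/q$ with $p\in\Z^d$ and $q\mid R(p)$, so the count is at most
$\sum_{q\leq H}N_q$, where $N_q$ is the number of solutions of
$R(p)\equiv0$ in $(\Z/q\Z)^d$. Write $e(t)=\exp(2\pi it)$ and, for
$c$ prime to $k$, let $G(c,k)=\sum_{p\bmod k}e(cR(p)/k)$. Then
$$
|G(c,k)|^2=\sum_{z\bmod k}e\Big(\frac{cR(z)}{k}\Big)
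\sum_{p\bmod k}e\Big(\frac{c\,b(z,p)}{k}\Big)
\leq k^d\,\#\{z\bmod k\; ;\; Mz\equiv0\}\leq|\det M|\,k^d\, .
$$
Writing each fraction $j/q$ in lowest terms as $c/k$, we get
$$
N_q=\frac1q\sum_{j\bmod q}\ \sum_{p\bmod q}e\Big(\frac{jR(p)}{q}\Big)
=\frac1q\sum_{k\mid q}\ \sum_{c\in(\Z/k\Z)^\times}
\Big(\frac qk\Big)^dG(c,k)
\ll q^{d-1}\sum_{k\mid q}k^{1-d/2}\, .
$$
Therefore $\sum_{q\leq H}N_q\ll H^d\sum_{k\leq H}k^{-d/2}$. The last
sum is bounded if $d\geq3$ and is $\ll\ln(2H)$ if $d=2$.
\end{proof}

\section{Distribution of the points of bounded height}\label{distr}

\subsection{Small zeros of a quadratic form}

Consider on $\R\times\R^d\times\R$ the form $L(q,p,m)=qm-R(p)$. The
next lemma and its proof are due in substance to J.W.S.~Cassels
\cite{Ca} and H.~Davenport \cite{Da}.

\begin{lemma}\label{zero}
There is a constant $C=C(R)\geq1$ with the following property. Let
$\cL\subset\R^{d+2}$ be a lattice of covolume $1$ on which $L$ takes
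integer values and has a non-trivial zero. Then $L$ has a primitive
zero $v\in\cL$ with $\|v\|\leq C$.
\end{lemma}

\begin{proof}
Let $v\in\cL$ be a non-trivial zero of least Euclidean length $|v|$.
It is primitive, so the projection of $\cL$ to the Euclidean
orthogonal complement of $v$ is a lattice of covolume $1/|v|$. By
Minkowski's theorem this lattice contains some $u\neq0$ with
$|u|\ll|v|^{-1/(d+1)}$. Lift $u$ to $w=u+\theta v\in\cL$ with
$|\theta|\leq1/2$.

Put $\beta=L(v+w)-L(v)-L(w)\in\Z$ and $v'=L(w)v-\beta w\in\cL$.
Since $L(v)=0$, we have
$$
L(v')=-\beta^2L(w)+\beta^2L(w)=0\, .
$$
For the same reason $\beta=L(v+u)-L(v)-L(u)$ and
$L(w)=L(u)+\theta\beta$. Thus $|\beta|\ll|u||v|$ and
$v'=L(u)v-\beta u$, whence $|v'|\ll|u|^2|v|$.

If $|v|$ exceeds a constant depending only on $R$, then both $v'$
and $w$ are shorter than $v$. Minimality forces $v'=0$. As $v$ and
$w$ are linearly independent, this gives $L(w)=0$, which contradicts
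minimality.
\end{proof}

\subsection{A covering property at every scale}

\begin{proposition}\label{cover}
For all $Q\geq1$ and $K\geq1$, the set
$$
E=\{x\in[-1,1]^d\; ;\;\dist(x,P(Q))>K/Q\}
$$
satisfies $\vol E\ll K^{-1/2}$.
\end{proposition}

\begin{proof}
\textbf{Case 1.} Suppose that $R$ is not split. The bound is trivial
for $K\leq C^2$, and $E$ is empty for $K\geq Q$ because
$\Z^d\subset P(Q)$. So assume that $C^2<K<Q$.

Let $x\in E$ and $\lambda=Q/C$. The linear map
$$
g(q,p,m)=\Big(q/\lambda\, ,\ p-qx\, ,\
\lambda\big(m-b(p,x)+qR(x)\big)\Big)
$$
has determinant $1$ and preserves $L$, and $L(1,0,0)=0$. Lemma
\ref{zero}, applied to $g\Z^{d+2}$, provides a primitive vector
$(q,p,m)\in\Z^{d+2}$ such that
\begin{equation}\label{dir}
qm=R(p)\, ,\quad 0\leq q\leq Q\, ,\quad\|p-qx\|\leq C\, ,\quad
|m-b(p,x)+qR(x)|\leq C^2/Q\, .
\end{equation}

If $q=0$ then $p\neq0$, since $C^2/Q<1$. So $Mp$ is one of a fixed
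finite set of non-zero integer vectors, and $(Mp)\cdot x$ is within
$C^2/Q$ of an integer. The set of such $x\in[-1,1]^d$ has volume
$\ll1/Q\leq K^{-1/2}$.

If $q>0$, put $y=p/q$. Then $R(y)=m/q$, and $h(y)=q$ by primitivity.
Thus $y\in P(Q)$ and $K/Q<\|x-y\|\leq C/q$. It follows that
$$
h(y)<H:=CQ/K\quad\mbox{and}\quad\|y\|\leq C+1\, .
$$
Moreover $R(p-qx)=q\big(m-b(p,x)+qR(x)\big)$, so by (\ref{dir}) the
vector $z=q(y-x)$ satisfies
\begin{equation}\label{thin}
\|z\|\leq C\, ,\qquad|R(z)|\leq C^2q/Q\, .
\end{equation}
For $\tau>0$ and $c\in\R$, the set
$\{t\in\R\; ;\;|t^2-c|\leq\tau\}$ has length $\ll\tau^{1/2}$,
uniformly in $c$. Diagonalizing $R$ over $\R$ and using Fubini's
theorem, we see that (\ref{thin}) defines a set of volume
$\ll(q/Q)^{1/2}$. Hence each $y$ accounts for a set of points $x$ of
volume $\ll Q^{-1/2}h(y)^{1/2-d}$. We group the points $y$ according
to the integer $j\geq0$ with $2^j\leq h(y)<2^{j+1}$. By Lemma
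\ref{count}, the total volume is
$$
\ll Q^{-1/2}\sum_{1\leq2^j\leq H}2^{jd}\,2^{j(1/2-d)}
\ll(H/Q)^{1/2}\ll K^{-1/2}\, .
$$

\textbf{Case 2.} Suppose that $R(y)=ay_1y_2$. Let $P'(Q)$ be the set
of rational numbers of denominator at most $\sqrt Q$. It is the set
of points of height at most $Q$ for the form $y^2$ on $\R$, to which
Case 1 applies. Since $h(y_1,y_2)\leq\den y_1\cdot\den y_2$, we have
$P'(Q)\times P'(Q)\subset P(Q)$. So if $x\in E$ then one of the two
coordinates of $x$ is at distance more than $K/Q$ from $P'(Q)$, and
the bound follows.
\end{proof}

\section{Approximation on the quadric}\label{dioph}

\subsection{Reduction to heights}

\noindent\textit{Notation}: From now on $\psi$ is as in Theorem
\ref{main}, and $\delta(T)=\psi(T)/T$. The function $\delta$ is
decreasing and $\delta(T)=o(T^{-2})$.

\medskip

The following observation comes from \cite{DD} and
\cite[Lemma 4.1.1]{Dr}.

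\begin{lemma}\label{on}
Let $x\in\qq$. All but finitely many of the points $\xi\in\Q^n$ with
$\|x-\xi\|\leq\delta(\den\xi)$ lie on $\qq$.
\end{lemma}

\begin{proof}
With $q=\den\xi$ we have
$$
|F(q\xi)-q^2|=q^2|F(\xi)-F(x)|\ll_x q^2\delta(q)\, ,
$$
which tends to $0$ as $q\to\infty$. The left-hand side is a rational
number of bounded denominator, so it vanishes for large $q$. Each
value of $q$ occurs for only finitely many $\xi$.
\end{proof}

This proves Theorem \ref{main}, (1). Assume from now on that $\qq$
has a rational point $e_0$. Choose a rational basis $e_1,\dots,e_d$
of the $F$-orthogonal complement of $e_0$, and let
$(t,v)\in\R\times\R^d$ be the coordinates in the basis
$e_0,\dots,e_d$. Then
$$
F=t^2+R(v)
$$
with $R$ non-degenerate. We choose the basis so that $R$ has integer
coefficients and follows the Convention of Section \ref{not}. A
non-degenerate binary form $R$ has a non-trivial rational zero
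exactly when $-\det R$ is a square. Therefore $R$ is split if and
only if $\qq$ is.

Let $\qq^*=\qq\cap\{t\neq1\}$. The stereographic projection
$\Pi(t,v)=v/(1-t)$ is a bijection from $\qq^*$ onto
$\{y\in\R^d\; ;\; R(y)\neq-1\}$ which matches the rational points of
the two sets. Indeed, $y=\Pi(t,v)$ satisfies
\begin{equation}\label{stereo}
(1-t,\,v,\,1+t)=(1-t)\,(1,\,y,\,R(y))\, ,\qquad
(t,v)=\frac{(R(y)-1,\,2y)}{R(y)+1}\, .
\end{equation}

\begin{lemma}\label{chart}
On every compact set $Z\subset\qq^*$ the map $\Pi$ is bi-Lipschitz,
and $h(\Pi(\xi))\asymp\den\xi$ for $\xi\in Z\cap\Q^n$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Pi$ and $\Pi^{-1}$ are given by
rational functions with no pole on $Z$ and on $\Pi(Z)$ respectively.
For the second, note that a rational change of basis alters
denominators by a bounded factor, so we may compute $q=\den\xi$ in
the coordinates $(t,v)$. Let $y=\Pi(\xi)$. Multiplying the first
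identity of (\ref{stereo}) by $q$ gives $h(y)\leq q|1-t|$.
Multiplying the numerator and the denominator of the second by
$h(y)$ gives $q\leq h(y)|R(y)+1|=2h(y)/|1-t|$. Finally
$|1-t|\asymp1$ on $Z$.
\end{proof}

\subsection{Hausdorff measure of a lim-sup set}

The next proposition is a variant of the ubiquity theorem of
\cite{BDV}. The idea of constructing a point which escapes a given
cover goes back to Jarn\'{\i}k \cite{Ja}. For another short approach
to statements of this kind see \cite{He}.

\begin{proposition}\label{jarnik}
Let $I\subset\R^d$ be a ball, and let $P_1,P_2,\dots$ be subsets of
$\R^d$, each with finitely many points in every bounded set. Assume
that for every $\varepsilon>0$ there is $K\geq1$ such that
\begin{equation}\label{U}
\vol\{x\in I\; ;\;\dist(x,P_k)>K2^{-k}\}\leq\varepsilon
\quad\mbox{for all }k\, .
\end{equation}
Let $(\delta_k)$ be a decreasing sequence of positive numbers with
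$\delta_k\leq2^{-k}$ for large $k$, and let $\varphi$ be a dimension
function dominating $r^d$. If $\sum2^{kd}\varphi(\delta_k)=\infty$,
then the set
$$
\Lambda=\limsup_{k\to\infty}\bigcup_{y\in P_k\cap I}B(y,\delta_k)
$$
satisfies $\hh^\varphi(\Lambda)=\infty$.
\end{proposition}

\begin{proof}
Suppose that $\hh^\varphi(\Lambda)<\infty$. Since
$r^d=o(\varphi(r))$, we can cover $\Lambda$ by balls $U_i$ of radii
$r_i$ with $\sum\varphi(r_i)<\infty$ and with $\sum r_i^d$ as small
as we wish. Put $\eta=10^{-d}/4$, and call a ball $B$ of radius $r$
\textit{light} if
$$
\sum_{U_i\cap B\neq\emptyset}r_i^d\leq\eta\,r^d\, .
$$
Fix the cover so that $I$ is light.

\medskip

\noindent\textit{Claim. Every light ball $B\subset I$ contains light
balls $B(y,\delta_k)$ with $y\in P_k$ and $k$ arbitrarily large.}

\medskip

The Claim yields a nested sequence of light balls whose radii tend
to $0$ and whose common point is in $\Lambda$. This point belongs to
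some $U_i$. Then $U_i$ meets every ball of the sequence, and
lightness gives $r_i=0$, which is absurd. It remains to prove the
Claim.

Suppose that it fails for $B=B(z,r)$. Take $K$ as in (\ref{U}) for
$\varepsilon=r^d/4$, and put $t_k=K2^{-k}$ and
$S=\eta^{-1}\sum\varphi(r_i)$. Choose $k_0$ so large that, for all
$k\geq k_0$, no ball $B(y,\delta_k)\subset B$ with $y\in P_k$ is
light, and
\begin{equation}\label{k0}
\delta_k\leq t_k\leq r/8\, ,\qquad
S\,\delta_k^d/\varphi(\delta_k)\leq\eta\,r^d\, .
\end{equation}

\textit{Step 1: a greedy selection.} For $k=k_0,k_0+1,\dots$ in
turn, go through the points $y\in P_k\cap B$ one at a time. Select
$B(y,\delta_k)$ if the larger ball $B(y,3t_k)$ is contained in $B$,
meets no ball selected earlier, and meets no $U_i$ with
$r_i\geq t_k$. Denote the radii of the selected balls by
$\rho_1,\rho_2,\dots$, and let $M_k$ be the number of balls selected
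up to the end of stage $k$.

If $U_i$ meets a selected ball $B(y,\delta_k)$ then $r_i<t_k$. So
$U_i\subset B(y,3t_k)$, and $U_i$ meets no ball selected earlier.
Thus \textit{each $U_i$ meets at most one selected ball}.

A selected ball $B'$ of radius $\rho$ is not light, and this implies
$$
\sum_{U_i\cap B'\neq\emptyset}\varphi(r_i)\geq\eta\,\varphi(\rho)\, .
$$
Indeed, this is clear if one of these $r_i$ is at least $\rho$, and
otherwise $\varphi(r_i)\geq\varphi(\rho)\,r_i^d/\rho^d$ for all of
them. Summing over the selected balls, and then using (\ref{k0}), we
get
\begin{equation}\label{mass}
\sum_j\varphi(\rho_j)\leq S\, ,\qquad\sum_j\rho_j^d\leq\eta\,r^d\, .
\end{equation}

\textit{Step 2: many balls are selected.} Let $k\geq k_0$, and let
$x\in B(z,r/2)$ be within $t_k$ of a point $y\in P_k$. Then
$B(y,3t_k)\subset B(x,4t_k)\subset B$. Whether or not
$B(y,\delta_k)$ was selected, $B(x,4t_k)$ meets either some $U_i$
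with $r_i\geq t_k$, or one of the first $M_k$ selected balls. In the
first case $U_i$ meets $B$, and $x$ is within $5r_i$ of its center.
In the second case $x$ is within $5\max(\rho_j,t_k)$ of the center
of the $j$-th selected ball, for some $j\leq M_k$. By (\ref{U}), the
lightness of $B$ and (\ref{mass}),
$$
r^d=\vol B(z,r/2)\leq\frac{r^d}{4}
+10^d\Big(\sum_{U_i\cap B\neq\emptyset}r_i^d
+\sum_j\rho_j^d+M_kt_k^d\Big)
\leq\frac{3r^d}{4}+10^dM_kt_k^d\, .
$$
Hence $M_k\geq c\,2^{kd}\geq\frac c2\sum_{l=k_0}^k2^{ld}$, where
$c=\eta(r/K)^d>0$. The sequence $\varphi(\delta_k)$ decreases to
$0$, so summation by parts gives
$$
\sum_j\varphi(\rho_j)
=\sum_{k\geq k_0}M_k\big(\varphi(\delta_k)-\varphi(\delta_{k+1})\big)
\geq\frac c2\sum_{l\geq k_0}2^{ld}\varphi(\delta_l)=\infty\, .
$$
This contradicts (\ref{mass}) and proves the Claim.
\end{proof}

\subsection{Proofs of the theorems}

If $\varphi$ dominates $r^d$ then $\varphi(Ar)\leq A^d\varphi(r)$
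for $A\geq1$. In particular, a Lipschitz image of a set of finite
$\hh^\varphi$-measure has finite $\hh^\varphi$-measure.

\begin{proof}[Proof of Theorem \ref{gen}]
(a) Fix a ball $I\subset[-1,1]^d$ centered at $0$ on which
$R\geq-1/2$. By Lemma \ref{chart} there is a power of two $A\geq1$
such that $\Pi^{-1}$ is $A$-Lipschitz on $I$ and
$\den\Pi^{-1}(y)\leq A\,h(y)$ for $y\in I\cap\Q^d$. Put
$$
P_k=P(2^k)\, ,\qquad\delta_k=A^{-1}\delta(A2^k)\, .
$$
Condition (\ref{U}) holds by Proposition \ref{cover}. Also
$\varphi(\delta_k)\geq A^{-d}\varphi(\delta(A2^k))$, so
$\sum2^{kd}\varphi(\delta_k)=\infty$. Proposition \ref{jarnik} gives
$\hh^\varphi(\Lambda)=\infty$. Countable sets are null, and $\Pi$ is
Lipschitz on $\Pi^{-1}(I)$. Therefore
$\Pi^{-1}(\Lambda\setminus\Q^d)$ has infinite measure as well.

Let $x$ be a point of this last set. For infinitely many $k$ there
is $y_k\in P_k\cap I$ within $\delta_k$ of $\Pi(x)$, and then
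$\xi_k=\Pi^{-1}(y_k)$ satisfies
$$
\|x-\xi_k\|\leq\delta(A2^k)\leq\delta(\den\xi_k)\, .
$$
The rational points $\xi_k$ converge to $x$, which is not rational,
so infinitely many of them are distinct. Thus $x\in\cS_\psi(\qq)$.

(b) The set $\cS_\psi(\qq)$ is invariant under $x\mapsto-x$, and
$\qq=\qq^*\cup(-\qq^*)$. So it suffices to show that
$\hh^\varphi(\cS_\psi(\Omega))=0$ when $\Omega$ is open and
relatively compact in $\qq^*$. By Lemma \ref{on}, each point of
$\cS_\psi(\Omega)$ lies in infinitely many of the balls
$B(\xi,\delta(\den\xi))$ with $\xi\in\Omega\cap\Q^n$. By Lemmas
\ref{chart} and \ref{count}, the number of such $\xi$ with
$2^k\leq\den\xi<2^{k+1}$ is $\ll2^{kd}$, or $\ll(k+1)2^{kd}$ if
$\qq$ is split. Under either hypothesis of (b) the series
$\sum_\xi\varphi(\delta(\den\xi))$ therefore converges. Its tails
correspond to arbitrarily fine covers of $\cS_\psi(\Omega)$, of
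arbitrarily small $\varphi$-mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (2)]
We have $\sigma=\limsup\ln T/\ln(1/\delta(T))\in[0,1/2]$. We apply
Theorem \ref{gen} to $\varphi(r)=r^s$ with $0<s<d$, for which
$a_k=2^{kd}\delta(2^k)^s$.

If $s>\sigma d$, then $T^d\delta(T)^s\leq T^{-\epsilon}$ for some
$\epsilon>0$ and all large $T$. Hence $\sum ka_k<\infty$ and
$\hh^s(\cS_\psi(\qq))=0$.

For $2^k\leq T<2^{k+1}$ we have $a_k\geq2^{-d}\,T^d\delta(T)^s$.
Hence $\hh^s(\cS_\psi(\qq))=\infty$ as soon as
$\limsup T^d\delta(T)^s>0$. This condition holds for $s<\sigma d$ by
the definition of $\sigma$, which proves the dimension formula. For
$s=\sigma d$ it is the additional hypothesis of the theorem, since
$T^d\delta(T)^{\sigma d}=(T^{1-\sigma}\psi(T)^\sigma)^d$. This
proves the statement on $\hh^{\sigma d}$ when $\sigma>0$.

When $\sigma=0$ we have to show that $\cS_\psi(\qq)$ is infinite.
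With $I$ as above, the rational points are dense in
$Z=\Pi^{-1}(I)$, which is homeomorphic to a cube. For each $N$, the
open balls of center $\xi$ and radius $\delta(\den\xi)$, where
$\xi\in Z\cap\Q^n$ and $\den\xi>N$, cover a dense open subset of
$Z$. By Baire's theorem $\cS_\psi(Z)$ is dense in $Z$, hence
infinite.

Finally, for $\psi(T)=T^{-\alpha}$ we have $\sigma=1/(1+\alpha)$ and
$T^{1-\sigma}\psi(T)^\sigma=1$, which gives the statement on
$\cS_\alpha(\qq)$. The set $\mathcal{ES}_\alpha(\qq)$ is obtained
from $\cS_\alpha(\qq)$ by removing the sets
$\cS_{\alpha+1/j}(\qq)$, $j\geq1$. Each of these has dimension less
than $\sigma d$, so their union is $\hh^{\sigma d}$-null.
\end{proof}

\begin{remark}\label{rsplit}
We explain why split quadrics are singled out in Theorem \ref{gen},
(b); this is not used above. Let $\qq$ be split, and let
$\psi(T)=1/(T\ln T\,(\ln\ln T)^2)$ for large $T$. The Khintchine
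type theorem \cite[Theorem 6.3]{FKMS}, whose series contains an
extra factor $\ln\ln T$ for split quadrics, shows that almost every
point of $\qq$ is within $\delta(\den\xi)^{1/2}$ of infinitely many
$\xi\in\qq\cap\Q^3$. The Mass Transference Principle \cite{BV} then
gives $\hh^1(\cS_\psi(\qq))=\infty$. However, for $\varphi(r)=r$ we
have $a_k\asymp1/(k\ln^2k)$, so that $\sum a_k<\infty$.
\end{remark}

\end{document}
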